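\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\W}{\mathcal{W}_\infty[\lambda]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf The Spectrum of Holographic Minimal Models from $\mathcal W_\infty$ Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The asymptotic symmetry algebra $\W$ of higher spin gravity in AdS$_3$ is known to act on the states of the $\mathcal W_N$ minimal models in the 't~Hooft limit. We prove a converse, at finite central charge. When the quantum algebra is simple, the wedge character of an irreducible quasi-finite representation grows polynomially if and only if the representation is maximally degenerate, that is, labelled by three Young diagrams of boxes and three of anti-boxes. For every other representation the logarithm of the number of wedge states up to level $n$ is of order $n^{1/2}$ or $n^{2/3}$. The representations of polynomial growth whose charges stay finite in the 't~Hooft limit are exactly the coset representations $(\Lambda_+;\Lambda_-)$.
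\end{abstract}

\tableofcontents

\section{Introduction}

Higher spin gravity in AdS$_3$ has so much symmetry that one may ask whether the symmetry alone fixes the possible particle states. A natural setting for this question is the duality of Gaberdiel and Gopakumar \cite{GG10}. It relates the hs$[\lambda]$ theory with massive scalars to the large $N$ limit of the $\mathcal W_N$ minimal models at fixed $\lambda=N/(N+k)$.

Extending \cite{HR,CFPT}, Gaberdiel and Hartman \cite{GH} identified the asymptotic symmetry algebra of the bulk theory as $\W$, and gave evidence that it controls the boundary spectrum. They matched the four basic coset representations at $c=\infty$ with modules of the wedge algebra hs$[\lambda]$. The characters are the vacuum character times $q^\Delta/(1-q)$. This last factor, the \emph{wedge character}, counts the chiral states of one bulk particle. For a finite number of such particles the coefficients of the wedge character grow polynomially.

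Much more is known today. The multi-particle characters were computed in \cite{GGHR}. The quantum algebra and its triality were found in \cite{GG12}, and the algebra was constructed rigorously by Linshaw \cite{Lin}. Solving null vector conditions at low level gives six minimal representations at finite $c$ \cite{GG12}. The relation to the affine Yangian of $\mathfrak{gl}_1$ \cite{SV,MO,Ts,Pro,GGLP,GRZ} gives representations labelled by three Young diagrams, whose wedge character is the topological vertex \cite{FJMM,Pro}. Anti-boxes were added in \cite{GLPZ}, see also \cite{EP}. Gaiotto and Rap\v c\'ak \cite{GR} related the wedge characters to modules of a shifted Yangian and to Pandharipande--Thomas box counting. Generic representations are discussed in \cite{PR}, and general simple modules of the trigonometric algebra in \cite{FJMM2,Neg}.

These works supply a list of maximally degenerate representations. To our knowledge none of them shows that the list is complete. The question is not a finite one, since the quasi-finite highest weights are rational functions of arbitrary degree.
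\medskip

In this paper we prove completeness. Suppose that $\W$ has no null vectors in its vacuum; for each non-integer $\lambda$ this holds for all but countably many $c$. We show that the maximally degenerate representations are the only ones with polynomially growing wedge character, and we find the order of growth of all the others. No large $c$ expansion is used, and nothing is assumed about null vectors at any given level. In the 't~Hooft limit, the representations of polynomial growth that keep finite charges are precisely those of the coset. Thus the representations exhibited in \cite{GH}, and their multi-particle versions, are the only possible ones.

The main new step is a criterion on the highest weight. Polynomial growth forces its poles to be matched with its zeros along each of three cones. The Hilbert--Burch theorem then turns these matchings into Young diagrams.

Section \ref{s:review} reviews the quantum algebra and its highest weights. The classification is stated and proved in section \ref{s:growth}, and the 't~Hooft limit is taken in section \ref{s:cft}. Three appendices prove the background results in the form in which we use them.

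\section{$\mathcal W_\infty$ Symmetry and the Affine Yangian}\label{s:review}

\subsection{The Quantum Algebra}

The algebra $\W$ is freely generated by fields $L=W^2,W^3,W^4,\dots$. We parametrize it by $\lambda_1=\lambda$ and its triality images \cite{GG12,Pro},
\begin{equation}
\frac1{\lambda_1}+\frac1{\lambda_2}+\frac1{\lambda_3}=0\ ,\qquad c=\prod_i(\lambda_i-1)\ .
\end{equation}
Throughout, the $\lambda_i$ are finite and different from $0,1,2$. The coset corresponds to $(\lambda_1,\lambda_2,\lambda_3)=(\frac N{N+k},-\frac N{N+k+1},N)$. Choose a scale $w\neq0$ and put
\begin{equation}
h_i=w/\lambda_i\ ,\qquad \sigma=h_1h_2h_3\ ,\qquad \Gamma=\Z h_1+\Z h_2\subset\C\ ,
\end{equation}
so that $h_1+h_2+h_3=0$. We call the level \emph{rational} if $h_1/h_2\in\mathbb Q$, and \emph{irrational} otherwise. At rational level we permute and rescale the $h_i$ so that $h_1,h_2$ are coprime positive integers.

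By a \emph{representation} we mean an irreducible highest weight representation with finite dimensional $L_0$ eigenspaces. Characters are normalized to begin with $1$, and inequalities between them hold coefficientwise. With
\begin{equation}
F(q)=\prod_{n\geq1}(1-q^n)^{-1}\ ,\qquad M(q)=\prod_{n\geq1}(1-q^n)^{-n}\ ,
\end{equation}
the character of the algebra is $M/F$. The wedge character of a representation $X$ is $\omega_X=\chi_XF/M$.

\subsection{Highest Weights}

Consider operators $e[p]$ and $f[p]$, linear in $p\in\C[z]$, that raise and lower the level by one. Let $\Psi(u)$ be a Laurent series in $u^{-1}$ whose coefficients commute and preserve the level. We impose
\begin{gather}
\Psi(u)\,e[p]=e[\varphi(u-z)p]\,\Psi(u)\ ,\qquad \Psi(u)\,f[p]=f[\varphi(u-z)^{-1}p]\,\Psi(u)\ ,\notag\\
\bigl[e[p],f[p']\bigr]=\frac1\sigma\oint\frac{dz}{2\pi i}\,p\,p'\,\Psi(z)\ ,\qquad
\varphi(u)=\prod_{i=1}^3\frac{u+h_i}{u-h_i}\ .\label{rel}
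\end{gather}
Everything is expanded at infinity. Note that $\varphi(u)\varphi(-u)=1$ and $\varphi(0)=-1$. For $\Psi=1+\sigma\sum_{j\ge0}\psi_ju^{-j-1}$, $e_j=e[z^j]$ and $f_j=f[z^j]$, these are relations of the affine Yangian \cite{Ts,Pro}. The remaining Yangian relations will not be needed.

Given a non-zero series $\psi(u)$, let the $e$'s act freely on a vector $v$ with $f[p]v=0$ and $\Psi(u)v=\psi(u)v$. The relations (\ref{rel}) define the action of $f$ and $\Psi$ on this space. Let $L(\psi)$ be the irreducible quotient and $\chi(\psi)$ its character. The character is unchanged if $\psi$ is translated or multiplied by a constant, and it equals $1$ if $\psi$ is a polynomial. For rational $\psi$ we write $\deg\psi$ for the number of zeros minus the number of poles, and $\Sigma(\psi)$ for the union of the cosets of $\Gamma$ that contain them.

\begin{lemma}\label{l:basic}
Let $\psi,\psi'$ be rational.

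(a) Each level of $L(\psi)$ is finite dimensional. We have $L(\psi)=\bigoplus_\beta L_\beta$, where $\beta:\Sigma(\psi)\to\N$ has finite support. The space $L_\beta$ lies at level $|\beta|=\sum_x\beta(x)$ and is the generalized eigenspace of $\Psi(u)$ with eigenvalue
\[
\psi^\beta(u)=\psi(u)\prod_x\varphi(u-x)^{\beta(x)}\ .
\]
Moreover $e=\sum_xe_x$ and $f=\sum_xf_x$, where $e_x[p]$ and $f_x[p]$ depend only on a finite Taylor polynomial of $p$ at $x$ on each level. They change $\beta$ by $+\delta_x$ and $-\delta_x$, and $[e_x[p],f_y[p']]=\delta_{xy}\,\sigma^{-1}\Res_x pp'\Psi$.

(b) If $\Sigma(\psi)$ and $\Sigma(\psi')$ are disjoint, then $\chi(\psi\psi')=\chi(\psi)\chi(\psi')$.

(c) Specializing the $h_i$, or the zeros and poles of $\psi$, cannot increase $\chi(\psi)$. In particular $\chi(\psi\psi')\leq\chi(\psi)\chi(\psi')$ always holds.
\end{lemma}

We think of $\beta(x)$ as the number of boxes at the site $x$. The link with $\W$ is the following.

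\begin{lemma}\label{l:dict}
(a) Representations $X$ of $\W$ are in bijection with rational functions $\psi=1-w/u+O(u^{-3})$. The product of $X$ with a free boson is $L(\psi)$, so that $\omega_X=\chi(\psi)/M$. The vacuum has $\psi=(u-w)/u$.

(b) The charge conjugate of $X$ has highest weight $1/\psi(w-u)$.

(c) If $\psi=1-w'/u+\cdots$ is rational and $w'\neq0$, then $\chi(\psi)\geq F$. Moreover $\chi\bigl((u-h_i)/u\bigr)=F$.
\end{lemma}

These lemmas are proved in appendices \ref{a:modules} and \ref{a:dict}. Lemma \ref{l:dict} is essentially the dictionary of \cite{SV,MO,Pro,GGLP}; part (b) was proposed, and checked at low spin, in \cite{GLPZ}. A translation removes the $u^{-2}$ term of any $\psi=1-w/u+\cdots$, so we label $X$ by any translate of its highest weight.

Every element of $\Gamma$ is a sum of $h_i$'s. Hence a function of non-negative degree with all zeros and poles in one coset is a polynomial times a product of translates of the functions $(u-h_i)/u$. The lemmas give
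\begin{equation}\label{upper}
\chi(\psi)\leq F^r\quad\hbox{for some $r$}\qquad(\deg\psi\geq0\ ,\ \hbox{one coset})\ .
\end{equation}

We call $\W$ \emph{simple} if its vacuum representation has no null vectors, that is, if $\chi((u-w)/u)=M$. Since $M$ grows faster than any power of $F$, (\ref{upper}) and Lemma \ref{l:basic}(b) show that
\begin{equation}\label{simple}
\W\ \hbox{simple}\quad\Longleftrightarrow\quad w\notin\Gamma\ \ \hbox{and}\ \ \chi(1/u)=M\ .
\end{equation}

\subsection{Maximally Degenerate Representations}

A plane partition is a subset $\pi\subset\N^3$, possibly infinite, whose complement spans a non-zero monomial ideal of $\C[x_1,x_2,x_3]$. Define a polynomial and a rational function by
\begin{equation}
K_\pi=\sum_nK_n\,x^n=\prod_i(1-x_i)\sum_{n\notin\pi}x^n\ ,\qquad
\Pi_\pi(u)=\prod_n(u-n\cdot h)^{-K_n}\ .
\end{equation}
Adding the box $n$ multiplies $\Pi_\pi$ by $\varphi(u-n\cdot h)$.

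For a triple of Young diagrams $\mu=(\mu_1,\mu_2,\mu_3)$, let $\pi_\mu$ be the union of the three cylinders along the axes with these cross sections. We write $K_\mu,\Pi_\mu$ for $K_{\pi_\mu},\Pi_{\pi_\mu}$, and $|\mu|=\sum_i|\mu_i|$. Since $K_\mu-1$ vanishes to second order at $x=(1,1,1)$, we have $\Pi_\mu=u^{-1}+O(u^{-3})$. The \emph{maximally degenerate} representation $X(\mu,\nu)$, with boxes $\mu$ and anti-boxes $\nu$, has highest weight
\begin{equation}\label{hw}
\psi(u)=-\frac{\Pi_\mu(u)}{\Pi_\nu(w-u)}\ .
\end{equation}

\begin{lemma}[\cite{FJMM,Pro}]\label{l:pp}
At irrational level, $L(\Pi_\mu)$ has a basis labelled by the plane partitions obtained from $\pi_\mu$ by adding finitely many boxes.
\end{lemma}

A short proof is included in appendix \ref{a:pp}. In particular $\chi(1/u)=M$ at irrational level, so there $\W$ is simple exactly when $w\notin\Gamma$.

The generating function of these plane partitions is $MV_\mu$, where $V_\mu$ is the topological vertex. Up to a power of $q$ it is \cite{ORV}
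\begin{equation}
s_{\mu_3^t}(q^{\rho})\sum_\eta s_{\mu_1^t/\eta}(q^{\rho-\mu_3})\,s_{\mu_2/\eta}(q^{\rho-\mu_3^t})\ ,\qquad \rho=(\tfrac12,\tfrac32,\dots)\ .
\end{equation}
Each power sum in these variables is a rational function with a simple pole at $q=1$. Thus $V_\mu$ is rational, the term $\eta=\emptyset$ dominates as $q\to1$, and the pole there has order $|\mu|$.

\section{The Growth of Wedge Characters}\label{s:growth}

Let $X$ have highest weight $\psi$. Collect the zeros and poles according to their cosets $\kappa\in\C/\Gamma$, and define
\begin{equation}
\psi=\prod_\kappa\psi^{(\kappa)}\ ,\qquad d=\sum_\kappa\max\bigl(0,-\deg\psi^{(\kappa)}\bigr)\ .
\end{equation}
Let $A(n)$ be the sum of the coefficients of $\omega_X$ up to order $q^n$.

\begin{theorem}
Suppose that $\W$ is simple, and let $X$ be any representation. Then $d\geq1$, the coefficients of $\omega_X$ are non-negative integers, and exactly one of the following holds.
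\begin{enumerate}
\item[(i)] $X\cong X(\mu,\nu)$ for some $\mu,\nu$. Then $d=1$, $\omega_X\leq V_\mu V_\nu$ and $A(n)=O(n^{|\mu|+|\nu|})$.
\item[(ii)] $d=1$, and $\log A(n)$ lies between two positive multiples of $\sqrt n$ for large $n$.
\item[(iii)] $d\geq2$, and $\log A(n)\sim3\bigl(\tfrac14(d-1)\zeta(3)\bigr)^{1/3}n^{2/3}$.
\end{enumerate}
At irrational level the $X(\mu,\nu)$ are pairwise inequivalent and have $\omega_X=V_\mu V_\nu$. Moreover, at irrational level case (ii) obeys the sharp bound
\begin{equation}\label{gap}
\liminf_{n\to\infty}\frac{\log A(n)}{\sqrt n}\geq\pi\sqrt{2/3}\ .
\end{equation}
\end{theorem}

The right-hand side of (\ref{gap}) is the Cardy growth of one free boson. At irrational level nothing lies between finitely many particles and a whole additional boson.

\subsection{Charge Conjugation}

We first use charge conjugation to extract the vacuum factor from every character. Put $\psi^*(u)=1/\psi(-u)$.

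\begin{lemma}\label{l:dual}
For every rational $\psi$ and any level, $\chi(\psi^*)=\chi(1/u)^{\deg\psi}\,\chi(\psi)$.
\end{lemma}

\begin{proof}
Multiply $\psi$ by $r\geq1$ simple poles and $s\geq1$ simple zeros, with $r-s=\deg\psi$. Place them in distinct new cosets and in generic position. After normalization and translation, the product is a highest weight of a $\mathcal W_\infty$ algebra with the same $h_i$ and a generic value of $w$. Conjugate representations have the same character. Lemmas \ref{l:dict}(b) and \ref{l:basic}(b) therefore give $\chi(\psi)\chi(1/u)^r=\chi(\psi^*)\chi(1/u)^s$.
\end{proof}

For $\psi=\Pi_\mu$ this use of conjugation appears in \cite{GR}. At irrational level Lemmas \ref{l:pp} and \ref{l:dual} give $\chi(\Pi_\mu^*)=V_\mu$. By Lemma \ref{l:basic}(c),
\begin{equation}\label{vertex}
\chi(\Pi^*_\mu)\leq V_\mu\quad\hbox{at every level, with equality at irrational level.}
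\end{equation}

Now let $\W$ be simple. The sum of the zeros of $\psi$ minus the sum of its poles is $w$. If every $\psi^{(\kappa)}$ had degree zero this would lie in $\Gamma$, contrary to (\ref{simple}). Since the degrees add up to zero, $d\geq1$. Let $\hat\psi^{(\kappa)}$ be $\psi^{(\kappa)}$ if its degree is non-negative, and $\psi^{(\kappa)*}$ otherwise. Lemmas \ref{l:basic}(b) and \ref{l:dual} give
\begin{equation}\label{factor}
\omega_X=M^{d-1}\prod_\kappa\chi\bigl(\hat\psi^{(\kappa)}\bigr)\ .
\end{equation}
It remains to decide when a factor in this product has polynomial growth.

\subsection{Adding Boxes}

Until section \ref{ss:proof}, $\psi$ is a rational function with zeros and poles in a single coset, which we translate to $\Gamma$. Let $D(x)$ be the order of its pole at $x$, counted negative at a zero. We shall build states one site at a time, in the spirit of the Frenkel--Mukhin algorithm \cite{FM}.

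\begin{lemma}\label{l:site}
Suppose that $L_\beta\neq0$, that $\beta(x)=0$, and that $\psi^\beta$ has a pole of order $m>0$ at $x$. Then $\dim L_{\beta+j\delta_x}\geq\binom mj$.
\end{lemma}

\begin{proof}
Take an eigenvector $\xi\in L_\beta$ of $\Psi(u)$. It is annihilated by $f_x$. Put $E_a=e_x[(z-x)^a]$ and $F_b=f_x[(z-x)^{m-1-b}]$. Let $a_1<\dots<a_j$ and $b_1<\dots<b_j$ be integers between $0$ and $m-1$. Commuting the $F$'s to the right shows that $F_{b_1}\cdots F_{b_j}E_{a_j}\cdots E_{a_1}\xi$ equals $(-\sigma)^{-j}\xi$ times
\[
\sum_{\tau\in S_j}\ \mathop{\rm Res}_{z_1=\dots=z_j=x}\ \prod_k(z_k-x)^{a_k+m-1-b_{\tau(k)}}\,\psi^\beta(z_k)\prod_{\substack{i<k\\ \tau(i)<\tau(k)}}\varphi(z_k-z_i)\ .
\]
The integrand is $\prod_k(z_k-x)^{a_k-b_{\tau(k)}-1}$ times a holomorphic function that does not vanish at $z_k=x$. So a term can contribute only if $a_k\leq b_{\tau(k)}$ for all $k$. The sum therefore vanishes if $\sum a_k>\sum b_k$. If $\sum a_k=\sum b_k$, it is non-zero exactly when $a=b$. The pairing is triangular, so the $\binom mj$ vectors $E_{a_j}\cdots E_{a_1}\xi$ are linearly independent.
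\end{proof}

Define the three cones
\begin{equation}
C_1=\N h_2+\N h_3\ ,\qquad C_2=\N h_1+\N h_3\ ,\qquad C_3=\N h_1+\N h_2\ .
\end{equation}
A cone is \emph{pointed} if it contains no pair $\pm\gamma\neq0$. All three are pointed at irrational level, and only $C_3$ is at rational level. For $C_3$ put
\begin{equation}
\nabla\beta(x)=\beta(x)-\beta(x-h_1)-\beta(x-h_2)+\beta(x-h_1-h_2)\ .
\end{equation}

\begin{lemma}\label{l:adm}
Let $\beta:\Gamma\to\N$ have finite support, and suppose that $\nabla\beta(x)\leq D(x)$ wherever $\beta(x)>0$. Then $L_\beta\neq0$.
\end{lemma}

\begin{proof}
Choose an additive map $\ell:\Gamma\to\Z$ with $\ell(h_1),\ell(h_2)>0$. Fill the sites in order of increasing $\ell$. A box at $y$ creates poles at $y+h_i$ and zeros at $y-h_i$. When we reach $x$, its neighbours $x-h_1$, $x-h_2$ and $x+h_3$ have been filled, and the other three have not. The pole order at $x$ is then
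\[
D(x)+\beta(x-h_1)+\beta(x-h_2)-\beta(x+h_3)=\beta(x)+D(x)-\nabla\beta(x)\ .
\]
If $\beta(x)>0$ this is at least $\beta(x)$, and Lemma \ref{l:site} allows us to continue.
\end{proof}

\subsection{Unmatched Poles}

We say that $\psi$ is \emph{matched along} $C_i$ if each pole $a$ can be assigned a zero $b$ with $b-a\in C_i$, no zero being used twice. Zeros and poles are counted with multiplicity.

\begin{lemma}\label{l:unmatched}
Suppose that $\psi$ is not matched along some pointed cone. Then the number $A_\psi(n)$ of states of $L(\psi)$ up to level $n$ is at least $e^{\epsilon\sqrt n}$, for some $\epsilon>0$ and all large $n$. At irrational level $A_\psi$ satisfies (\ref{gap}).
\end{lemma}

\begin{proof}
We may take the cone to be $C_3$. Call a subset of $\Gamma$ \emph{upper} if it is stable under adding $C_3$, and \emph{lower} if it is stable under subtracting $C_3$. By Hall's marriage theorem there is a set $B$ of poles such that $B+C_3$ contains fewer than $|B|$ zeros. So $\sum_{y\in U}D(y)$ is positive for some upper set $U$. Choose $U$ to maximize this sum, and call the maximum $m\geq1$. If $S$ is lower, then $U\setminus S$ is upper, and maximality gives
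\begin{equation}\label{positive}
\sum_{y\in U\cap S}D(y)\geq0\ .
\end{equation}

Let $\varrho(\gamma)$ be the number of ways to write $\gamma=ih_1+jh_2$ with $i,j\in\N$, and put
\begin{equation}
\beta(x)=\sum_{y\in U}D(y)\,\varrho(x-y)\ .
\end{equation}
For each $t\geq1$ the set $\{y:\varrho(x-y)\geq t\}$ is lower. Summing (\ref{positive}) over these sets shows that $\beta\geq0$. Also $\beta$ vanishes outside $U$, and $\nabla\beta=D$ on $U$ because $\nabla\varrho=\delta_0$. Hence any finitely supported restriction of $\beta$ to a lower set satisfies Lemma \ref{l:adm}.

\emph{Rational level.} Here $\Gamma=\Z$, the function $\beta$ vanishes for $x\ll0$, and $\beta(x)=mx/(h_1h_2)+O(1)$ as $x\to\infty$. Fill the sites $x<R$ according to $\beta$. For large $R$ the resulting pole at $R$ has order $\beta(R)$. Lemma \ref{l:site} then gives $2^{\beta(R)}$ states at levels at most $\sum_{x\leq R}\beta(x)=O(R^2)$. This proves the claim.

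\emph{Irrational level.} Identify $\Gamma$ with $\Z^2$ using the basis $h_1,h_2$. Translate so that both coordinates are $\leq0$ on the support of $D$. Then $\beta$ is bounded, it vanishes if either coordinate is sufficiently negative, and $\beta=m$ on $\N^2$.

For a Young diagram $Y\subset[1,R]^2$, define $\beta_Y$ as follows. It equals $\beta$ on the lower set
\[
\{(i,j):\ \min(i,j)\leq0\ ,\ \max(i,j)\leq R\}\ ,
\]
it equals $1$ on $Y$, and it vanishes elsewhere. On $Y$ we have $D=0$. There $\nabla\beta_Y$ equals $1-m$ at $(1,1)$ and $0$ at all other sites. So Lemma \ref{l:adm} applies, and each $Y$ gives a different non-zero space $L_{\beta_Y}$ at level $|Y|+O(R)$.

Take $|Y|=n$ and $R=\lfloor n^{2/3}\rfloor$. Of the $p(n)$ partitions of $n$, at most $2n\,p(n-R)=o(p(n))$ fail to fit in the square. Thus $A_\psi(n+O(n^{2/3}))\geq p(n)/2$ for large $n$, and (\ref{gap}) follows from $\log p(n)\sim\pi\sqrt{2n/3}$.
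\end{proof}

\subsection{Matched Poles}

\begin{lemma}\label{l:matched}
Suppose that $\deg\psi=1$ and that $\psi$ is matched along every pointed cone. Then $\psi$ is a constant times a translate of $\Pi^*_\nu$, for some triple of Young diagrams $\nu$.
\end{lemma}

\begin{proof}
Let $\tilde\Gamma=\Z^3/\Z(1,1,1)$, with generators $\varepsilon_i$ and cones $\tilde C_i$ defined as before. It maps onto $\Gamma$ by $\varepsilon_i\mapsto h_i$. We first lift $\psi$ to a list of poles $a_1,\dots,a_n$ and zeros $b_0,\dots,b_n$ in $\tilde\Gamma$ that is matched along all three cones. At irrational level $\tilde\Gamma=\Gamma$, and there is nothing to do.

At rational level, start from the matching along $C_3$ and let $b_0$ be the unused zero. Insert cancelling poles and zeros so that every matched pair differs by $h_1$ or by $h_2$. Lift $b_0$ arbitrarily, and lift each pair so that it differs by $\varepsilon_1$ or $\varepsilon_2$. The vector $\theta=h_2\varepsilon_1-h_1\varepsilon_2$ maps to zero in $\Gamma$, and
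\[
\theta=(h_1+h_2)\varepsilon_1+h_1\varepsilon_3\ ,\qquad-\theta=(h_1+h_2)\varepsilon_2+h_2\varepsilon_3
\]
lie in the interiors of $\tilde C_2$ and $\tilde C_1$. Shift the $j$-th pair of the first type by $jT\theta$, and the $j$-th pair of the second type by $-jT\theta$, where $T$ is a large integer.

The pairs themselves give a matching along $\tilde C_3$. Along $\tilde C_1$, keep the pairs of the second type. Match each pole of the first type to the zero of the preceding pair of that type, and the first such pole to $b_0$. Along $\tilde C_2$ do the same with the types exchanged. This completes the lift.

Each $\gamma\in\tilde\Gamma$ has a unique representative $m(\gamma)\in\N^3$ with a vanishing coordinate, and $\gamma\in\tilde C_i$ exactly when $m_i(\gamma)=0$. Let $\mathcal R$ be the ring obtained from $\C[x_1,x_2,x_3]$ by inverting all polynomials in $x_1x_2x_3$ with non-zero constant term. It is graded by $\tilde\Gamma$. Consider the $n\times(n+1)$ matrix
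\begin{equation}
\mathcal A_{kj}=t_{kj}\,x^{m(b_j-a_k)}\ ,
\end{equation}
where the $t_{kj}\in\C$ are algebraically independent over $\mathbb Q$.

Put $b=\sum b_j-\sum a_k$. All terms of the minor that omits column $j$ have degree $b-b_j$ in $\tilde\Gamma$, and none of them cancel. They differ by powers of $x_1x_2x_3$, so the minor is its lowest monomial times a unit. The maximal minors therefore generate a monomial ideal $I$.

The matching along $\tilde C_i$ gives a term of one minor that does not contain $x_i$. So $I$ lies in none of the ideals $(x_i)$, and either $I=\mathcal R$ or $I$ has height at least two. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis}, the complex
\begin{equation}\label{HB}
0\longrightarrow\mathcal R^n\stackrel{\mathcal A}{\longrightarrow}\mathcal R^{n+1}\longrightarrow I\longrightarrow0
\end{equation}
is then exact, the second map being given by the signed minors.

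Let $\pi$ be the plane partition complementary to $I$. By (\ref{HB}), $\mathcal R/I$ has projective dimension at most two, so no non-zero element of it is annihilated by all three $x_i$. This says that $\pi$ has no maximal box. Every box therefore lies on an infinite ray in $\pi$ parallel to an axis. There are only finitely many such rays through the coordinate planes, since otherwise $\pi$ would contain a full quadrant and $I$ would lie in some $(x_i)$. Hence $\pi=\pi_\nu$ for a triple $\nu$.

Finally, compute the $\tilde\Gamma$-graded Euler characteristic of ${\rm Tor}(I,\C)$ in two ways, from (\ref{HB}) and from the Koszul complex. This gives
\[
\sum_jx^{b-b_j}-\sum_kx^{b-a_k}=K_\nu(x)\qquad\hbox{modulo }x_1x_2x_3=1\ .
\]
Mapping to $\Gamma$, we see that $\psi(u)$ and $\Pi^*_\nu(u-b)$ have the same zeros and poles.
\end{proof}

\subsection{The Classification}\label{ss:proof}

We can now prove the theorem. Positivity of the coefficients follows from (\ref{factor}). Together with (\ref{upper}), that formula gives
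\begin{equation}
M^{d-1}\leq\omega_X\leq M^{d-1}F^r
\end{equation}
for some $r$. If $d\geq2$, then $\log\omega_X(e^{-t})\sim(d-1)\zeta(3)/t^2$ as $t\to0$. The Tauberian theorem of Hardy and Ramanujan \cite{HaRa} gives (iii).

Let $d=1$. Then $\log A(n)=O(\sqrt n)$. One factor $\psi^{(\kappa)}$ has degree $-1$, one has degree $+1$, and all others have degree zero. Each $\chi(\hat\psi^{(\kappa)})$ is a lower bound for $\omega_X$.

Suppose that a factor of degree zero is not constant. If it is not matched along $C_3$, Lemma \ref{l:unmatched} gives (ii). If it is matched, then the sum of its zeros minus the sum of its poles is a sum of non-zero elements of a pointed cone, and so does not vanish. Lemma \ref{l:dict}(c) again gives (ii). We are also in case (ii) if one of the two functions $\hat\psi^{(\kappa)}$ of degree one is unmatched along a pointed cone. At irrational level all these lower bounds imply (\ref{gap}).

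In the remaining case Lemma \ref{l:matched} applies to both functions of degree one, so
\[
\psi(u)=-\Pi_\mu(u-a)/\Pi_\nu(b-u)
\]
for some $\mu,\nu,a,b$. The coefficient of $u^{-1}$ gives $b-a=w$, and hence $X\cong X(\mu,\nu)$.

Conversely, the two factors of (\ref{hw}) lie in different cosets, because $w\notin\Gamma$. Equations (\ref{factor}) and (\ref{vertex}) give $\omega_X\leq V_\mu V_\nu$, with equality at irrational level. Evaluating at $q=1-1/n$ gives $A(n)=O(n^{|\mu|+|\nu|})$. In particular (i) and (ii) exclude each other.

At irrational level the highest weight determines $\Pi_\mu$ and $\Pi_\nu$: the cosets separate them, and the expansion $u^{-1}+O(u^{-3})$ fixes the translations. So it determines $K_\mu$ and $K_\nu$ modulo $x_1x_2x_3=1$. Now
\begin{equation}\label{leg}
K_\mu(x,x^{-1},1)=1-(1-x)(1-x^{-1})\sum_{(i,j)\in\mu_3}x^{i-j}\ ,
\end{equation}
and a Young diagram is determined by the lengths of its diagonals. This recovers $\mu_3$, and the other five diagrams are recovered in the same way.

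Lastly, for $a$ in a generic coset the highest weight
\[
\frac{u-w+h_3}{u}\cdot\frac{u-a-h_3}{u-a}
\]
has $\omega_X=F$. So (\ref{gap}) is sharp. \qed

\section{The 't~Hooft Limit}\label{s:cft}

Fix a non-integer $\lambda=\lambda_1$ and let $\lambda_3=N\to\infty$, with $N$ a continuous parameter. We keep $w$ and $h_1$ fixed, so that $h_3=w/N\to0$. For all but countably many $N$ the level is irrational and $w\notin\Gamma$, and the theorem applies in its strongest form.

\subsection{Finite Charges}

The numbers $\psi_2,\psi_3,\dots$, normalized by $\psi_1=0$, are a complete set of higher spin charges of the highest weight state. The first of them is twice the conformal dimension $\Delta$.

\begin{corollary}
At these values of $N$, the representations with polynomially growing wedge character are the $X(\mu,\nu)$. For fixed labels, all their charges stay finite as $N\to\infty$ if and only if $\mu_3=\nu_3=\emptyset$.
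\end{corollary}

\begin{proof}
Only the second statement remains to be shown. The coefficients $\sigma\psi_j$ are polynomials in $h_3$, and $\sigma$ has a simple zero at $h_3=0$. So the charges stay finite exactly when $\psi$ reduces to $(u-w)/u$ at $h_3=0$.

At that point the two factors of (\ref{hw}) are given by (\ref{leg}). Their zeros and poles lie in $\Z h_1$ and $w+\Z h_1$, and cannot cancel because $\lambda\notin\Z$. The right-hand side of (\ref{leg}) has value $1$ and derivative $0$ at $x=1$. It is therefore a monomial only if it equals $1$, that is, only if $\mu_3=\emptyset$. The same holds for $\nu_3$.
\end{proof}

\subsection{Comparison with the Coset}

Let $\mu_3=\nu_3=\emptyset$, and slice the four remaining diagrams into rows at fixed third coordinate. For a large integer $N$, let $\Lambda_+$ be the weight whose first entries are the rows of $\mu_1$, whose last entries are minus the rows of $\nu_1$ in reverse order, and whose other entries vanish. Define $\Lambda_-$ from $\mu_2,\nu_2$ in the same way.

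The $i$-th slice of the ideal of $\pi_\mu$ is generated by a single monomial, and similarly for $\pi_\nu$. For $w=Nh_3$, equation (\ref{hw}) therefore telescopes to
\begin{equation}
\psi(u)=\prod_{i=1}^N\frac{u-a_i-h_3}{u-a_i}\ ,\qquad a_i=(i-1)h_3+\Lambda_{+,i}\,h_2+\Lambda_{-,i}\,h_1\ .
\end{equation}
This is the free field highest weight of the coset representation $(\Lambda_+;\Lambda_-)$. The representations singled out by the corollary are thus exactly the continuations in $N$ and $k$ of the coset representations with finitely many boxes and anti-boxes.

The case of one particle is instructive. At irrational level $V_\mu V_\nu$ has a pole of order $|\mu|+|\nu|$ at $q=1$. So any representation other than the vacuum with bounded wedge multiplicities has a single box or anti-box, along one of the three axes. These six representations have
\begin{equation}
\omega_X=\frac1{1-q}\ ,\qquad\Delta=\frac{1+\lambda_i}2+\frac{\lambda_i^2}{2\lambda_1\lambda_2\lambda_3}\ .
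\end{equation}
They are the minimal representations of \cite{GG12}, now obtained from growth alone. The four with $i=1,2$ have $\Delta\to\frac12(1\pm\lambda)$ and become the four representations of \cite{GH}.

Some questions are not settled here. At rational level we have classified the highest weights of polynomial growth, but have only bounded their characters, and the labels need not be unique. We have not found the exact coefficient of $\sqrt n$ in case (ii). Finally, the theorem concerns the simple algebra. It reaches the minimal models through their continuation in $N$ and $k$, and does not apply on the truncation curves themselves.

\appendix

\section{Highest Weight Modules}\label{a:modules}

Here we prove Lemma \ref{l:basic}. A vector of positive level in $L(\psi)$ vanishes if all $f[p]$ annihilate it.

(a) Suppose that level $n$ is finite dimensional, and that $\Psi^{\pm1}$ are rational on it with poles in $\Sigma=\Sigma(\psi)$. Suppose also that there is a non-zero polynomial $P$ with roots in $\Sigma$ such that, for all $p$, $e[Pp]=0$ on level $n-1$ and $f[Pp]=0$ on level $n$. All this holds for $n=0$. Enlarge $P$ so that $P\Psi$ is a polynomial on level $n$.

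For $\xi$ at level $n$, the last relation in (\ref{rel}) gives $f[p']e[Pp]\xi=0$ and $f[Pp]e[p']\xi=0$. Hence $e[Pp]=0$ on level $n$, and $f[Pp]=0$ on level $n+1$. It follows that level $n+1$ is finite dimensional. The first relation shows that $\Psi^{\pm1}$ are rational on it with poles in $\Sigma$. This completes the induction.

The Chinese remainder theorem now splits $e$ and $f$ into the pieces $e_x$ and $f_x$, and gives their commutator. By (\ref{rel}), they multiply generalized eigenvalues of $\Psi(u)$ by $\varphi(u-x)^{\pm1}$. Since the $e$'s generate the module, every eigenvalue is some $\psi^\beta$. Finally $\psi^\beta$ determines $\beta$. Indeed, the divisor of $\psi^\beta/\psi$ is the product of $\beta$ and the non-zero divisor of $\varphi$ in the group ring $\Z[\C]$, which is an integral domain.

(b) We use the Drinfeld coproduct. On $L(\psi)\otimes L(\psi')$, with primes marking the second factor, put
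\[
\Psi_{\rm tot}=\Psi\Psi'\ ,\qquad e_{\rm tot}[p]=e[p]+e'[p\,\Psi(z)]\ ,\qquad f_{\rm tot}[p]=f[p\,\Psi'(z)]+f'[p]\ .
\]
These are finite Taylor expansions, since $\Psi$ is regular on $\Sigma(\psi')$ and $\Psi'$ is regular on $\Sigma(\psi)$. The first two relations in (\ref{rel}) are immediate. In the third, the diagonal terms give the residues of $pp'\Psi\Psi'$ on the two sets, and the cross terms vanish because $\varphi(u)\varphi(-u)=1$.

The two summands of $e_{\rm tot}$, and of $f_{\rm tot}$, can be separated by the choice of $p$. Since $\psi$ is invertible on $\Sigma(\psi')$, the second summand of $e_{\rm tot}$ generates $v\otimes L(\psi')$ from $v\otimes v'$. The first then generates everything. Likewise a vector annihilated by $f_{\rm tot}$ is annihilated by $f'$, so it has the form $\xi\otimes v'$. Then $f$ annihilates $\xi$, and $\xi\propto v$. The tensor product is therefore $L(\psi\psi')$.

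(c) The dimension of level $n$ is the rank of the pairing between words of length $n$ in the $f_j$ and in the $e_j$. Up to the factor $\sigma^{-n}$, its entries are polynomials in the $h_i$ and in the zeros and poles of $\psi$. A rank cannot increase under specialization. For the last statement, apply (b) to $\psi(u)\psi'(u-t)$ with $t$ generic.

\section{The Dictionary with $\W$}\label{a:dict}

We derive Lemma \ref{l:dict} by interpolation from $\mathcal W_N$, using two published results.

First \cite{Lin}, the structure constants of $\W$ are polynomials in $c$ and $\prod_i(\lambda_i-2)^{-1}$. Here $W^3$ is primary with $W^3_{(5)}W^3=c/3$, and $W^{s+1}=W^3_{(1)}W^s$ for $s\geq3$. Charge conjugation $W^s\mapsto(-1)^sW^s$ is an automorphism. For $\lambda_3=N\geq3$ and generic level, the simple quotient is $\mathcal W_N$, freely generated by $W^2,\dots,W^N$. Irreducible highest weight modules of $\W$ are labelled by arbitrary eigenvalues $w_2,w_3,\dots$ of the zero modes.

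Second \cite{SV,MO}, in the conventions of \cite{Ts,Pro}, take $N$ bosons with $[\alpha^i_m,\alpha^j_n]=-m\,\delta^{ij}\delta_{m,-n}/(h_1h_2)$, and put $J=\sum_i\alpha^i$. For generic $h_i$ and $a_1,\dots,a_N$, their Fock space is an irreducible Verma module of $\mathfrak u(1)\oplus\mathcal W_N$. It is also the module $L(\psi)$ with
\begin{equation}\label{fock}
\psi=\prod_{i=1}^N\frac{u-a_i-h_3}{u-a_i}\ ,\qquad w=Nh_3\ .
\end{equation}
The generators are
\begin{equation}\label{gens}
e_j=({\rm ad}\,H)^jJ_{-1}\ ,\qquad f_j=-(-{\rm ad}\,H)^jJ_1\ ,\qquad\psi_j=[e_j,f_0]\ ,
\end{equation}
where, with all sums over non-zero modes and up to a constant,
\begin{align*}
H={}&\frac{h_1^2h_2^2}6\sum_i\sum_{l+m+n=0}:\!\alpha^i_l\alpha^i_m\alpha^i_n\!:+\sum_i\sum_{n>0}\Bigl(\frac\sigma2(n-1)-h_1h_2a_i\Bigr)\alpha^i_{-n}\alpha^i_n\\
&+\sigma\sum_{i<j}\sum_{n>0}n\,\alpha^j_{-n}\alpha^i_n\ .
\end{align*}

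We set $J_0=\psi_1=0$, which means $\sum_ia_i=N(w-h_3)/2$. The level of $J$ is $\psi_0=-w/\sigma$. Separating $J$ from the traceless bosons gives (compare \cite{Pro,GGLP})
\begin{align}
H={}&\gamma\,W^3_0+\frac1{\psi_0}\sum_{n\neq0}J_{-n}L_n+\frac1{6\psi_0^2}\sum_{l+m+n=0}:\!J_lJ_mJ_n\!:\notag\\
&+\frac\sigma2\sum_{n>0}nJ_{-n}J_n+\frac w2\,T_0\ ,\qquad\qquad\gamma^2=\frac{\prod_i(\lambda_i-2)}{8\psi_0}\ .\label{H}
\end{align}
Here $T=L+{:\!JJ\!:}/(2\psi_0)$ is the total stress tensor. The value of $\gamma$ expresses the two-point coefficient $\gamma^2c/3=\prod_i(\lambda_i-1)(\lambda_i-2)/(24\psi_0)$ of the spin 3 free field current.

The coefficients in (\ref{H}) are regular, and $\gamma$ is invertible, on the space of parameters $(h_1,h_2,w,\gamma)$ with $\sigma\neq0$ and $\lambda_i\neq0,1,2$. The loci $w=Nh_3$ with $N$ large are Zariski dense in this space. On the modules (\ref{fock}), both $(w_2,\dots,w_N)$ and $(\psi_2,\dots,\psi_N)$ are algebraically independent. This gives the following principle. \emph{A polynomial in finitely many $w_s$, or in finitely many $\psi_j$, with regular coefficients, vanishes identically if it vanishes on the modules (\ref{fock}) for all large $N$.}

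Now let $X$ be any irreducible highest weight module of $\W$. Define operators on the product of $X$ with a boson Fock space by (\ref{gens}) and (\ref{H}). On each level only finitely many terms act. The matrix elements of the relations (\ref{rel}) are polynomials of the above kind, so the relations hold. The highest weight charges are polynomials $\psi_j=P_j(w_2,w_3,\dots)$.

The construction can be reversed. We have $e_1=T_{-1}$, $f_1=-T_1$, $\psi_2=2T_0$ and $6H=\psi_3+w\psi_2$. All $J_n$ are nested commutators of $e_0,e_1$ or of $f_0,f_1$. For $n\neq0$ the commutator $[H,J_n]$ is $-nT_n$ plus a multiple of $J_n$, which gives the $L_n$. Then (\ref{H}) gives $W^3_0$, and $[L_n,W^3_0]=2nW^3_n$ gives the other modes of $W^3$. The modes of $W^{s+1}$ are commutators of those of $W^3$ and $W^s$.

Hence a subspace stable under $e,f,\Psi$ is stable under all modes, and our module is the irreducible module $L(\psi)$. The reversed formulae also express the $w_s$ as polynomials $Q_s(\psi_2,\psi_3,\dots)$ with regular coefficients. The maps $P$ and $Q$ are mutually inverse on the modules (\ref{fock}), and so they are mutually inverse in general.

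The dimension of level one is the rank of the Hankel matrix $(\psi_{j+k})$, which is finite only for rational $\psi$. Conversely, Lemma \ref{l:basic}(a) shows that every level is then finite dimensional. For the vacuum this rank is one, which forces $\psi=(u-w)/u$. This proves (a).

On the modules (\ref{fock}), charge conjugation reflects the $a_i$ about their mean, $a_i\mapsto w-h_3-a_i$. This sends $\psi(u)$ to $1/\psi(w-u)$. Each coefficient of this statement is a polynomial identity, so (b) follows.

For (c), translate $\psi$ so that $\psi_1=0$. The matrix elements of the Heisenberg relations between the nested commutators $J_n$ are polynomial in the $\psi_j$. They therefore hold for every $w'\neq0$, including those with $w'/h_i\in\{1,2\}$. The level $-w'/\sigma$ is non-zero, so $L(\psi)$ contains a Fock space and $\chi(\psi)\geq F$. The opposite inequality for $(u-h_i)/u$ follows from (\ref{fock}) with $N=1$, Lemma \ref{l:basic}(c), and the symmetry of (\ref{rel}) in the $h_i$.

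\section{Plane Partition Modules}\label{a:pp}

We prove Lemma \ref{l:pp}. The level is irrational, so two points of $\Z^3$ have the same site $n\cdot h$ only if they differ by a multiple of $(1,1,1)$.

We first find the poles of $\Pi_\pi$. Let $I=\N^3\setminus\pi$, and let $n$ be the lowest point of $I$ over a given site. The coefficients of $K_\pi$ at the other points over this site vanish. Consider the graph whose vertices are the $i$ with $n-\varepsilon_i\in I$, and whose edges are the pairs with $n-\varepsilon_i-\varepsilon_j\in I$. The pole order is
\[
K_n=1-\#\hbox{vertices}+\#\hbox{edges}\ .
\]
This equals $1$ if the graph is empty or a triangle, and is $\leq0$ otherwise. In the first case the box $n$ can be added, and in the second the box $n-(1,1,1)$ can be removed. So $\Pi_\pi$ has simple poles at the addable and removable boxes, and no others. Boxes of $\pi_\mu$ are never removable.

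Fix a total order on $\N^3$ refining the coordinatewise order, and write $x_a=a\cdot h$. For a box $a$ that can be added to $\pi$, put
\[
E(\pi,a)=\prod_{b\in\pi\setminus\pi_\mu,\ b\ {\rm later\ than}\ a}\varphi(x_a-x_b)\ ,\qquad
G(\pi,a)=-\frac{\Res_{x_a}\Pi_\pi}{\sigma\,E(\pi,a)}\ .
\]
These numbers are finite and non-zero. Indeed, $x_a-x_b=\pm h_i$ forces $a$ and $b$ to be comparable, and a box of $\pi$ comparable to $a$ is earlier than $a$.

Let $\Psi$ act on $|\pi\rangle$ by $\Pi_\pi$. Let $e[p]$ add the box $a$ to $\pi$ with amplitude $p(x_a)E(\pi,a)$, and let $f[p]$ remove it from $\pi+a$ with amplitude $p(x_a)G(\pi,a)$. The first two relations in (\ref{rel}) hold by construction. The diagonal part of the third is the sum over the poles of $\Pi_\pi$, because $\varphi(0)=-1$. Its off-diagonal part vanishes because
\[
E(\pi+b,a)\,G(\pi+a,b)=G(\pi,b)\,E(\pi,a)
\]
for distinct addable boxes $a,b$, as follows from $\varphi(u)\varphi(-u)=1$. The eigenvalues $\Pi_\pi$ are distinct and all amplitudes are non-zero. The module is therefore irreducible, and equals $L(\Pi_\mu)$.

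\end{document}
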